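\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sfac}{sf}

\title[Super Schur polynomials and codimensions]{Super Schur polynomials and codimensions of PI algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We find the exact asymptotics of the codimensions of all verbally prime algebras in characteristic zero, and the power of $n$ in the codimension growth of an arbitrary associative PI algebra. The main tool is the Weyl type formula for super Schur polynomials. It leads to an explicit formula for the multiplicities of all sufficiently deep Young diagrams in the cocharacters of $M_{k,l}(E)$ and $M_k(E)$.
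\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to apply the Weyl type formula for super Schur polynomials to the growth of polynomial identities. Recall that the {\it codimension} $c_n(R)$ of an associative algebra $R$ over a field $F$ of characteristic zero is the dimension of the space of multilinear polynomials in $n$ variables modulo the identities of $R$. The character of $S_n$ in this space is called the {\it cocharacter}. In Kemer's structure theory \cite{K} the building blocks are the {\it verbally prime} algebras
$$M_k(F),\qquad M_{k,l}(E),\qquad M_k(E).$$
Here $E=E_0\oplus E_1$ is the Grassmann algebra, and $M_{k,l}(E)$ consists of the block matrices with diagonal blocks of sizes $k,l$ over $E_0$ and the other two blocks over $E_1$.

For the first series the asymptotics of $c_n$ was found in 1984 by Regev \cite{Re}, who used Formanek's comparison of the ordinary and trace cocharacters \cite{F1,F2}. For the other two series Berele and Regev \cite{BR2} found the exponential rate of growth. They also determined the power of $n$ for $M_{k,l}(E)$ and gave bounds on it for $M_k(E)$. The exact asymptotics remained an open problem. To our knowledge it was known only for $E$ \cite{KR} and $M_{1,1}(E)$ \cite{P,D}, where the identities themselves are known.

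Our main result solves this problem for both series. We prove that
\begin{equation}\label{main1}
c_n(M_{k,l}(E))\sim C_{k,l}\; n^{-\frac{k^2+l^2-1}{2}}\,(k+l)^{2n},
\end{equation}
\begin{equation}\label{main2}
c_n(M_k(E))\sim 2^{\,n-k^2}\,c_n(M_k(F)),
\end{equation}
where
\begin{equation}\label{const}
C_{k,l}=\eta\;\frac{(k+l)^{\frac{k^2+l^2+4}{2}}\,\sfac(k)\,\sfac(l)}{2^{\,2kl+\frac{k^2+l^2-1}{2}}\;(2\pi)^{\frac{k+l-1}{2}}},\qquad \sfac(k)=\prod_{j=1}^{k-1}j!,
\end{equation}
with $\eta=1$ for $k\ne l$ and $\eta=\frac12$ for $k=l$. For $l=0$ this is Regev's formula. In fact we compute the multiplicity in the cocharacter of every Young diagram lying deep enough in the corresponding fat hook. This gives $c_n$ up to an exponentially smaller error.

There is a similar question for an arbitrary non-nilpotent PI algebra $R$. By the results of Giambruno and Zaicev \cite{GZ1,GZ3} and of Berele and Regev \cite{BR3,B1}, the codimensions lie between two positive multiples of $n^td^n$, where $d$ and $2t$ are integers. The structural meaning of $d$ was found in \cite{GZ1}. That of $t$ was conjectured by Giambruno and established by Aljadeff, Janssens and Karasik \cite{AJK} for finitely generated algebras. We give a formula for $t$ for all PI algebras (Theorem \ref{general}).

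The method has a parallel in the work of Sergeev and Veselov on Euler characters \cite{SV}. They use a Weyl type formula to split off the product of odd factors from a super Schur polynomial, and they reduce their main identity to the diagrams containing a rectangle, for which this formula factorises. We apply this classical factorisation to the Lie superalgebra $\mathfrak{gl}(A)$, where $A$ is a simple associative superalgebra. For such diagrams the odd factor is divisible by the odd Weyl denominator of $A$ itself, and the division can be carried out on the level of modules (Proposition \ref{induced}). This compensates for the failure of complete reducibility, and allows us to extend Formanek's theorem to the super case.

The absorption of traces in Lemma \ref{absorb} goes back to Razmyslov \cite{Ra}. The supertrace and queer trace invariants, including integral formulas for them, were studied by Berele \cite{B2,B3}. The count in the lower bound of section 6 follows the plan of \cite{AJK}.

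\section{Weyl type formula and deep diagrams}

We begin with the consequences of the Weyl type formula that will be needed later. Codimensions and cocharacters do not change under field extensions, so we assume that the ground field is algebraically closed and denote it by $\C$. Integration over a compact group will be used only to estimate dimensions of invariants of general linear groups, which do not depend on the field.

Let $U=U_0\oplus U_1$ be a superspace of dimension $p|r$ with $p\ge1$. Put $d=p+r$ and $\s=\mathfrak{gl}(U)$. Denote by $H(p,r)$ the {\it fat hook}, that is the set of partitions with $\lambda_{p+1}\le r$, and by $S^\lambda$ the simple $S_n$-module, of dimension $f^\lambda$. According to Sergeev \cite{S} and Berele and Regev \cite{BR1},
\begin{equation}\label{SW}
U^{\otimes n}=\bigoplus_{\lambda\in H(p,r),\ |\lambda|=n}V_\lambda\otimes S^\lambda,
\end{equation}
where $V_\lambda=V_\lambda(U)$ are pairwise non-isomorphic simple $\s$-modules, and $\End_\s(U^{\otimes n})$ is the image of $\C S_n$. The module $V_\mu\otimes U$ is the sum of the $V_\lambda$ with $\lambda\in H(p,r)$ obtained from $\mu$ by adding a box.

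For $\lambda\in H(p,r)$, $1\le i\le p$ and $1\le j\le r$ put
$$\alpha_i=\max(\lambda_i-r,0),\quad \beta_j=\max(\lambda'_j-p,0),\quad a_i=\alpha_i+p-i,\quad b_j=\beta_j+r-j.$$
The highest weight of $V_\lambda$ is $(\lambda_1,\dots,\lambda_p\,|\,\beta_1,\dots,\beta_r)$. Its character is the super Schur polynomial $SP_\lambda(x,-y)$ in the notation of \cite{SV}. From the family of Weyl type formulas in \cite[Theorem 2.1]{SV} we need only the one with the smallest diagram, which is the Sergeev--Pragacz formula:
\begin{equation}\label{Weyl}
\ch V_\lambda=\sum_{w\in S_p\times S_r}w\Bigg[\prod_{\substack{(i,j)\in\lambda\\ i\le p,\ j\le r}}(x_i+y_j)\;\frac{x_1^{a_1}\cdots x_p^{a_p}\,y_1^{b_1}\cdots y_r^{b_r}}{\Delta(x)\Delta(y)}\Bigg],
\end{equation}
where $\Delta(x)=\prod_{i<j}(x_i-x_j)$.

Define the {\it depth} of an arbitrary partition by
$$\delta(\lambda)=\min(\lambda_p-r,\ \lambda'_r-p),$$
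with $\delta(\lambda)=\lambda_p$ if $r=0$. If $\lambda\in H(p,r)$ and $\delta(\lambda)\ge0$, then $\lambda$ contains the $p\times r$ rectangle and (\ref{Weyl}) turns into the Berele--Regev factorisation
\begin{equation}\label{fact}
\ch V_\lambda=\prod_{i=1}^p\prod_{j=1}^r(x_i+y_j)\;s_\alpha(x)\,s_\beta(y).
\end{equation}
In the same case the hook length formula reads
\begin{equation}\label{hook}
f^\lambda=\frac{|\lambda|!\;\Delta(a)\Delta(b)}{\prod_i a_i!\,\prod_j b_j!\,\prod_{i,j}(a_i+b_j+1)}.
\end{equation}

Write $\s=\s_-\oplus\s_0\oplus\s_+$, where $\s_+=\Hom(U_0,U_1)$ and $\s_-=\Hom(U_1,U_0)$.

\begin{proposition}\label{deep} Let $\lambda\in H(p,r)$.

1) If $\delta(\lambda)\ge0$, then each of the modules $L=V_\lambda$ and $L=V_\lambda^*$ has the form $\Lambda(\s_-)\otimes L_0$, where $L_0$ is an $\s_0$-submodule killed by $\s_+$.

2) If $\delta(\lambda)\ge M\ge 0$, then $V_\lambda\otimes(U^*)^{\otimes M}$ is a direct sum of modules $V_\mu$ with $|\mu|=|\lambda|-M$.
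\end{proposition}

\begin{proof} Grade $L$ by the degree in $y$ and let $L_0$ be the top component. It is killed by $\s_+$, and the map $\Lambda(\s_-)\otimes L_0\to L$ is onto because $L$ is simple. By (\ref{fact}) both extreme components of $V_\lambda$ have dimension $2^{-pr}\dim V_\lambda$, so this map is bijective.

Removing a box lowers the depth by at most one, so in the second part we may take $M=1$. If $\mu$ is $\lambda$ without one box, then the projection $V_\mu\otimes U\to V_\lambda$ gives an embedding $V_\mu\to V_\lambda\otimes U^*$. Hence the direct sum of all these $V_\mu$ is embedded in $V_\lambda\otimes U^*$. All parts of $\alpha$ and $\beta$ are positive, so multiplication of (\ref{fact}) by $\sum x_i^{-1}+\sum y_j^{-1}$ removes one box from $\alpha$ or $\beta$ in all possible ways. Thus the two modules have the same character.
\end{proof}

The diagrams of small depth are negligible in the following sense.

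\begin{proposition}\label{shallow} Let $\lambda$ run over the partitions of $n$ from $H(p,r)$.

1) The number of such $\lambda$ and the dimensions of $V_\lambda$ are bounded by a polynomial in $n$.

2) For any fixed $M$ we have $f^\lambda=O(n^{M+r}(d-1)^n)$ if $\delta(\lambda)\le M$.

3) There exist $\varepsilon>0$ and $d'<d$ such that $f^\lambda=O(d'^{\,n})$ if $\delta(\lambda)\le\varepsilon n$.
\end{proposition}

\begin{proof} The bound on the number of diagrams is clear. Expanding the product in (\ref{Weyl}) we write $\ch V_\lambda$ as a signed sum of at most $2^{pr}$ products of Schur polynomials in $x$ and in $y$ of total degree $n$. By Weyl's dimension formula this proves the first part.

By (\ref{SW}) the number $f^\lambda$ does not exceed the multiplicity in $U^{\otimes n}$ of the highest weight of $V_\lambda$. If $\delta(\lambda)\le X$ with $X\ge0$, then one of the coordinates of this weight is at most $X+r$. Therefore
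$$f^\lambda\le\sum_{j\le X+r}\binom nj(d-1)^{n-j},$$
which gives the other two parts.
\end{proof}

\section{Trace invariants of simple superalgebras}

For a finite-dimensional associative superalgebra $A$ its {\it Grassmann envelope} $E(A)$ is the even part of $A\otimes E$. A multilinear polynomial of degree $n$ defines, by the sign rule, a linear map $A^{\otimes n}\to A$. It is an identity of $E(A)$ exactly when this map is zero. Thus the $S_n$-module $P_n(A)$ of all such maps has dimension $c_n(E(A))$. We denote the multiplicity of $S^\lambda$ in it by $m_\lambda$. In calculations one can regard the variables as even elements of $A\otimes E$, which takes care of the signs.

The simple superalgebras are
$$M(k,l)=\End(\C^{k|l}),\qquad Q(k)=M_k(\C)\oplus M_k(\C)c,$$
where $k\ge1$, $l\ge 0$, and $c$ is odd, commutes with $M_k(\C)$ and satisfies $c^2=1$. Their envelopes are $M_{k,l}(E)$ and $M_k(E)$, and their dimensions $p|r$ are $(k^2+l^2)|2kl$ and $k^2|k^2$. Until section 6 the algebra $A$ is one of these, and the notation of section 2 refers to $U=A$.

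Let $\tau$ be the supertrace on $M(k,l)$ and the odd trace $\tau(a_0+a_1c)=\operatorname{tr}a_1$ on $Q(k)$. The form $\tau(xy)$ is supersymmetric and non-degenerate. The operators $L_aR_b:x\mapsto axb$, taken with the sign rule, give an isomorphism $A\otimes A^{op}\cong\End(A)$. For $a,b\in E(A)$ we have
\begin{equation}\label{LR}
\str(L_aR_b)=\gamma\,\tau(a)\tau(b),\qquad \gamma\neq0.
\end{equation}
Indeed, for $A=V\otimes V^*$ this holds with $\gamma=1$. For $Q(1)$ the diagonal entries of $L_aR_b$ in the basis $1,c$ are $a_0b_0-a_1b_1$ and $a_0b_0+a_1b_1$, so $\gamma=-2$. The same then holds for $Q(k)=M_k(\C)\otimes Q(1)$.

Let $\g$ be the Lie superalgebra $A$ with the supercommutator, and let $G$ be the group of invertible elements of $A_0$. Both act on $A$ by the adjoint action. Denote by $T_N$ the space of all $\g$-invariant linear functionals on $A^{\otimes N}$, of both parities. The following is a standard consequence of the dualities in \cite{S,BR1} (see also \cite{B3,CW}).

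\begin{proposition}\label{FFT} The space $T_N$ is spanned by the multilinear products of traces of monomials. Its dimension is
$$\sum_{\lambda\in H(k,l),\ |\lambda|=N}(f^\lambda)^2\quad\text{for } M(k,l),\qquad \sum_{\lambda}2^{N-\ell(\lambda)}(g^\lambda)^2\quad\text{for } Q(k).$$
The second sum is over the strict partitions of $N$ of length $\ell(\lambda)\le k$, and
\begin{equation}\label{shift}
g^\lambda=\frac{N!}{\prod_i\lambda_i!}\prod_{i<j\le \ell(\lambda)}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}.
\end{equation}
\end{proposition}

\begin{proof} For $A=\End(V)$ the trace form identifies $T_N$ with $\End_\g(V^{\otimes N})$, and a permutation corresponds to the product of traces over its cycles. So the claim follows from (\ref{SW}) for $V$.

For $A=Q(k)$ let $V=\C^{k|k}$ be the standard module and $P$ be the odd invertible operator supercommuting with $A$. Then $\End(V)=A\oplus AP$. By Sergeev's duality $\End_\g(V^{\otimes N})$ is spanned by the products of permutations with the operators $P$ acting in different factors, and has dimension $\sum 2^{2N-\ell(\lambda)}(g^\lambda)^2$. The decomposition of $\End(V)$ shows that this dimension is $2^N\dim T_N$, and that every element of $T_N$ extends to an invariant functional on $\End(V)^{\otimes N}$. It remains to note that for $a\in A$ we have $\str a=0$, while $\str(aP)$ is a non-zero multiple of $\tau(a)$.
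\end{proof}

Let $C_N\subset T_N$ be the span of the single traces $\tau(x_{\sigma(1)}\cdots x_{\sigma(N)})$. The trace is cyclic and the trace form is non-degenerate, so the map $w\mapsto\tau(wx_{n+1})$ is an isomorphism of $S_n$-modules
\begin{equation}\label{PC}
P_n(A)\cong C_{n+1}.
\end{equation}

We call $A$ {\it balanced} if $\tau(1)=0$, that is if $A=M(k,k)$ or $A=Q(k)$. We put $\eta=\frac12$ in this case and $\eta=1$ otherwise. A balanced algebra has an involutive automorphism $\theta$ with $\tau\circ\theta=-\tau$. It is the conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for $M(k,k)$, and $c\mapsto-c$ for $Q(k)$. The eigenspaces $T_N^+$ and $T_N^-$ of $\theta$ are spanned by the products of an even and of an odd number of traces respectively. Put $T'_N=T_N^-$ in the balanced case and $T'_N=T_N$ otherwise, so that always $C_N\subset T'_N$.

The zero weight occurs in $A_0$, so the odd factor in (\ref{fact}) is divisible by $\ch\Lambda(\g_1)=\prod_j(1+y_j)$ after restriction to $G$. The next proposition lifts this division to modules.

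\begin{proposition}\label{induced} Let $\lambda\in H(p,r)$ have $\delta(\lambda)\ge0$, and let $L=V_\lambda$ or $L=V^*_\lambda$. Then there is a subspace $B\subset L$, stable under $G$ and in the balanced case also under $\theta$, such that the natural map
$$\mathcal U(\g)\otimes_{\mathcal U(\g_0)}B\longrightarrow L$$
is an isomorphism. In particular, $L$ is projective in the category of finite-dimensional $\g$-modules which are semisimple over $\g_0$.
\end{proposition}

\begin{proof} For $x\in\g_1$ write $\operatorname{ad}x=x_-+x_+$ with $x_\pm\in\s_\pm$. We claim that $x\mapsto x_-$ is injective. Indeed, $x_-=0$ means that $xy+yx=0$ for all $y\in A_1$. For $Q(k)$ we take $y=c$ and get $x=0$. For $M(k,l)$ we take for $y$ all matrices supported in one of the two odd blocks, and see that the opposite block of $x$ vanishes.

The group generated by $G$ and $\theta$ is reductive, so the image of $\g_1$ has a stable complement $\mathfrak c$ in $\s_-$. In the notation of Proposition \ref{deep} put
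$$B=\Lambda(\mathfrak c)\otimes L_0\subset\Lambda(\s_-)\otimes L_0=L.$$
The operators $x_-$ raise the exterior degree by one, while the $x_+$ lower it. Hence the associated graded of our map is the multiplication
$$\Lambda(\g_1)\otimes\Lambda(\mathfrak c)\otimes L_0\longrightarrow\Lambda(\s_-)\otimes L_0,$$
which is bijective. Projectivity follows from Frobenius reciprocity.
\end{proof}

\section{Cocharacters of verbally prime algebras}

We can now show that for deep diagrams a single trace is enough. For matrix algebras this is due to Formanek \cite{F1,F2}. Put
$$m=pr+p+r,\qquad M=3m.$$

\begin{thm}\label{single} If $\lambda\in H(p,r)$ is a partition of $N$ with $\delta(\lambda)\ge M$, then $C_N$ and $T'_N$ have the same $\lambda$-isotypic component.
\end{thm}

\begin{proof} We need a polynomial which absorbs traces.

\begin{lemma}\label{absorb} There is a non-zero $f\in C_M$ such that $t\otimes f\in C_{j+M}$ for all $t\in T_j$ if $A$ is not balanced, and for all $t\in T_j^+$ if $A$ is balanced.
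\end{lemma}

\begin{proof} Let $\Box$ be the rectangle with $p+1$ rows and $r+1$ columns, and let $\rho$ be $\Box$ without its corner, so that $|\rho|=m$. Denote by $e_\Box\in\C S_{m+1}$ and $e_\rho\in\C S_m$ the corresponding central idempotents. The restriction of $S^\Box$ to $S_m$ is $S^\rho$. Therefore
$$e_\Box=\frac{e_\rho}{m+1}+\sum_{i=1}^m(i,m+1)\,e_i$$
with some $e_i\in\C S_m$. Since $\Box\notin H(p,r)$, this element acts on $A^{\otimes(m+1)}$ by zero. Let $u$ be an even $E$-linear operator on $A\otimes E$, and let $u_i$ denote $u$ acting in the $i$-th factor. Multiplying $e_\Box$ by $u_{m+1}$ on the left and taking the supertrace over the last factor, we get
\begin{equation}\label{Raz}
\str(u)\,e_\rho=-(m+1)\sum_{i=1}^m u_ie_i
\end{equation}
on the $m$-th tensor power.

Consider the single trace
$$\Phi=\tau(a_1x_1b_1\,a_2x_2b_2\cdots a_mx_mb_m)\in C_M$$
and put $f=\Phi\circ e_\rho$, where $e_\rho$ acts on $x_1,\dots,x_m$. Because $A\otimes A^{op}\cong\End(A)$, we can view $\Phi$ as the pairing
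$$\End(A^{\otimes m})\otimes A^{\otimes m}\to\C,\qquad v\otimes x\mapsto\Phi_0(vx),$$
where $\Phi_0=\tau(x_1\cdots x_m)\ne0$. No non-zero $x$ is annihilated by all $v$ in this pairing. Since $\rho\in H(p,r)$, the idempotent $e_\rho$ is non-zero on $A^{\otimes m}$, and so $f\ne0$.

Suppose now that $f'$ is a combination of single traces with $f'\circ e_\rho=f'$, and that $a,b$ are monomials in new variables. Apply (\ref{Raz}) with $u=L_aR_b$. By (\ref{LR}) the product $\tau(a)\tau(b)f'$ is a linear combination of functionals obtained from $f'$ by a substitution $x_i\mapsto ax_ib$ and a permutation of $x_1,\dots,x_m$. Hence it is again a combination of single traces, and it is again fixed by $e_\rho$. Starting from $f$ and repeating this step, we can absorb any even number of traces. If $\tau(1)\neq0$, we can take $b=1$ and absorb the traces one at a time. The lemma now follows from Proposition \ref{FFT}.
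\end{proof}

We claim that the $\lambda$-isotypic component of $T_N$ lies in the $S_N$-module generated by $T_{N-M}\otimes f$. By (\ref{SW}) this component is spanned by the functionals $\varphi\circ\pi$ with $\varphi\in(V_\lambda^*)^\g$ and $\pi\in\Hom_\s(A^{\otimes N},V_\lambda)$.

The map $1\otimes f:V_\lambda^*\otimes A^{\otimes M}\to V_\lambda^*$ is a surjective homomorphism of $\g$-modules. By Proposition \ref{induced} it splits, so it is surjective on invariants. This means that
$$\varphi=(\psi\otimes f)\circ\iota,$$
where $\psi$ is a $\g$-invariant functional on $L=V_\lambda\otimes(A^*)^{\otimes M}$ and $\iota:V_\lambda\to L\otimes A^{\otimes M}$ is the canonical $\s$-homomorphism.

By the second part of Proposition \ref{deep} there are $\s$-homomorphisms
$$i_\nu:L\to A^{\otimes(N-M)},\qquad \pi_\nu:A^{\otimes(N-M)}\to L$$
with $\sum_\nu\pi_\nu i_\nu=1$. Thus
$$\varphi\circ\pi=\sum_\nu(\psi\pi_\nu\otimes f)\circ\big((i_\nu\otimes1)\,\iota\,\pi\big).$$
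Here $\psi\pi_\nu\in T_{N-M}$. The second factor belongs to $\End_\s(A^{\otimes N})$, so it is given by an element of $\C S_N$. The claim is proved.

If $A$ is not balanced, the theorem follows at once from Lemma \ref{absorb}. If $A$ is balanced, then $T^+_{N-M}\otimes f\subset C_N\subset T_N^-$, while $T^-_{N-M}\otimes f\subset T_N^+$. So an element of the $\lambda$-isotypic component is a sum of an element of $C_N$ and an element of $T_N^+$. If it lies in $T_N^-$, the second summand is zero.
\end{proof}

This gives a Weyl type formula for the cocharacter. Let $x_1,\dots,x_p$ and $y_1,\dots,y_r$ be the weights of $G$ in $A_0$ and $A_1$, written as monomials on the maximal torus. For $M(k,l)$ the $x$'s are $z_i/z_j$ and $w_i/w_j$, and the $y$'s are $(z_i/w_j)^{\pm1}$. For $Q(k)$ both lists consist of all $z_i/z_j$. Let $W_0$ be the Weyl group of $G$, and let $\mathrm{CT}$ denote the constant term.

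\begin{thm}\label{mult} If $\mu\in H(p,r)$ and $\delta(\mu)\ge M$, then the multiplicity of $S^\mu$ in the cocharacter of $E(A)$ is
\begin{equation}\label{mHom}
m_\mu=\eta\,\dim\Hom_\g(V_\mu\otimes A,\C).
\end{equation}
Explicitly, with $\alpha,\beta$ attached to $\mu$ as in section 2,
\begin{equation}\label{mCT}
m_\mu=\frac{\eta}{|W_0|}\,\mathrm{CT}\Bigg[s_\alpha(x)s_\beta(y)\Big(\sum_i x_i+\sum_j y_j\Big)\frac{\prod_{i,j}(x_i+y_j)}{\prod_j(1+y_j)}\prod_{x_i\ne1}(1-x_i)\Bigg].
\end{equation}
\end{thm}

\begin{proof} Let $n=|\mu|$. Every $\lambda$ obtained from $\mu$ by adding a box has depth at least $M$. So by (\ref{PC}) and Theorem \ref{single} the number $m_\mu$ is the multiplicity of $S^\mu$ in $T'_{n+1}$. The multiplicity space of $S^\mu$ in $T_{n+1}$ is $\Hom_\g(V_\mu\otimes A,\C)$. By Proposition \ref{induced} the restriction identifies it with $\Hom_G(B\otimes A,\C)$, compatibly with $\theta$.

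In the balanced case put $\zeta=c$ for $Q(k)$ and $\zeta=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ for $M(k,k)$. The multiplication by $\zeta$ in the factor $A$ is invertible, commutes with $G$ and anticommutes with $\theta$. Hence the two eigenspaces of $\theta$ in $\Hom_G(B\otimes A,\C)$ have equal dimensions. This proves (\ref{mHom}).

Finally, $\ch V_\mu=\ch B\cdot\prod_j(1+y_j)$. So (\ref{mCT}) follows from (\ref{fact}) and Weyl's formula for the dimension of $G$-invariants.
\end{proof}

For example, for $A=M(1,1)$ we have $x=(1,1)$ and $y=(z,z^{-1})$. Formula (\ref{mCT}) gives $m_\mu=4(\mu_1-\mu_2+1)$ if $\mu_1'>\mu_2'$, and $m_\mu=3(\mu_1-\mu_2+1)$ if $\mu_1'=\mu_2'$.

\section{Asymptotics of the codimensions}

Now we are ready to prove the main result.

\begin{thm}\label{asym} For a simple superalgebra $A$ of total dimension $d$ we have
\begin{equation}\label{error}
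c_n(E(A))=\eta\,\dim T_{n+1}+O\big(n^{C}(d-1)^n\big)
\end{equation}
with some constant $C$, where $\dim T_{n+1}$ is given by Proposition \ref{FFT}. The asymptotic formulas (\ref{main1}) and (\ref{main2}) hold.
\end{thm}

\begin{proof} We have
$$c_n(E(A))=\sum_\mu m_\mu f^\mu,\qquad \dim T_{n+1}=\sum_\mu f^\mu\dim\Hom_\g(V_\mu\otimes A,\C).$$
For $\delta(\mu)\ge M$ the terms are related by (\ref{mHom}). The remaining terms are at most $d\,f^\mu\dim V_\mu$ in both sums, so (\ref{error}) follows from Proposition \ref{shallow}.

It remains to estimate $\dim T_N$. For $M(k,l)$ this is a calculation of the type done in \cite{BR1}, which we include in order to fix the constant. Put
$$K=k+l,\qquad e=\binom k2+\binom l2,\qquad g=k^2+l^2-1=K+2e-1.$$
By Proposition \ref{shallow} for the hook $H(k,l)$, the diagrams not containing the $k\times l$ rectangle are negligible. For the others we use (\ref{hook}) for this hook. The $K$ numbers $a_i,b_j$ have the sum $N'=N-kl+e$. Write them as $N'/K+\xi_i\sqrt{N/K}$, where $\xi=(\xi',\xi'')\in\mathbb R^k\times\mathbb R^l$ has zero sum. By Stirling's formula, uniformly for $|\xi|\le N^{1/10}$,
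$$\frac{N'!}{\prod a_i!\prod b_j!}\sim K^{N'+\frac K2}(2\pi N)^{\frac{1-K}2}\exp\Big(-\frac{|\xi|^2}{2}\Big).$$
For $|\xi|>N^{1/10}$ this multinomial coefficient is $O(K^{N}\exp(-c_0N^{1/5}))$ with some $c_0>0$. The other factors in (\ref{hook}) grow polynomially, so such $\xi$ are negligible. In the first range $N!/N'!\sim N^{kl-e}$ and $a_i+b_j+1\sim2N/K$, and therefore
\begin{equation}\label{gauss}
f^\lambda\sim2^{-kl}(2\pi)^{\frac{1-K}2}K^{N+\frac{K+e}2}N^{\frac{1-K-e}2}\Delta(\xi')\Delta(\xi'')\exp\Big(-\frac{|\xi|^2}{2}\Big).
\end{equation}

In the coordinates $\xi_1,\dots,\xi_{K-1}$ the points $\xi$ lie on a lattice with cell volume $(K/N)^{(K-1)/2}$, in the cone where both $\xi'$ and $\xi''$ decrease. So the sum of the squares of (\ref{gauss}) is a Riemann sum. We use the classical integral \cite{Me}
$$\int_{\xi_1>\dots>\xi_k}\Delta(\xi)^2\exp(-|\xi|^2)\,d\xi=\pi^{\frac k2}\,2^{-\binom k2}\sfac(k).$$
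Separating the direction $(1,\dots,1)$ in $\mathbb R^K$, which contributes the factor $\sqrt{K\pi}$, we find that the integral of $\Delta(\xi')^2\Delta(\xi'')^2\exp(-|\xi|^2)$ over our cone equals
$$(K\pi)^{-\frac12}\pi^{\frac K2}\,2^{-e}\sfac(k)\sfac(l).$$
Collecting the factors we obtain
\begin{equation}\label{TN}
\dim T_N\sim2^{-2kl-\frac g2}(2\pi)^{\frac{1-K}2}K^{\frac{g+1}2}\sfac(k)\sfac(l)\,N^{-\frac g2}K^{2N}.
\end{equation}
Together with (\ref{error}) for $N=n+1$ this gives (\ref{main1}).

For $Q(k)$ the partitions with $\ell(\lambda)<k$ are negligible, since for them $g^\lambda\le(k-1)^N$. For $\ell(\lambda)=k$ write $\lambda_i=N/k+\xi_i\sqrt{N/k}$. The same calculation applied to (\ref{shift}) shows that $g^\lambda$ is asymptotic to $2^{-\binom k2}$ times the right hand side of (\ref{gauss}) with $l=0$. Hence $\dim T_N$ is asymptotic to
$$2^{N-k}\,2^{-k(k-1)}=2^{N-k^2}$$
times the corresponding dimension for $M(k,0)$. Since $\eta=\frac12$ and $N=n+1$, we come to (\ref{main2}).
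\end{proof}

For $E$ and $M_{1,1}(E)$ the theorem agrees with the known exact values $2^{n-1}$ and $\frac12\binom{2n}{n}+n+1-2^n$ \cite{KR,P,D}. The next two cases are
$$c_n(M_2(E))\sim\frac{8^n}{4\sqrt\pi\,n^{3/2}},\qquad c_n(M_{2,1}(E))\sim\frac{81\sqrt3}{128\,\pi}\,\frac{9^n}{n^2}.$$

\section{The case of an arbitrary PI algebra}

Let $R$ be a non-nilpotent PI algebra. By Kemer's theorem \cite{K,GZ2}, after an extension of the field $R$ has the same identities as $E(D)$ for some finite-dimensional superalgebra $D$. Write
$$D=A_1\oplus\dots\oplus A_q\oplus J,\qquad J^h=0,$$
where $J$ is the radical and $A_1\oplus\dots\oplus A_q$ is a graded subalgebra which is the direct product of simple superalgebras $A_i$.

For a non-empty $I\subset\{1,\dots,q\}$ put $U_I=\bigoplus_{i\in I}A_i$ and $D_I=U_I\oplus J$. Let $p(I)|r(I)$ be the dimension of $U_I$, and let $d(I)=p(I)+r(I)$. Denote by $\Box_I$ the rectangle with $p(I)+1$ rows and $r(I)+1$ columns.

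A multilinear polynomial $f(Y_1,\dots,Y_s,Z)$ in disjoint sets of variables will be called an {\it $(I,s)$-polynomial} if it has the following two properties:

1) each $Y_j$ consists of $|\Box_I|$ variables, and $f$ is $\Box_I$-isotypic with respect to their permutations;

2) $f$ has a non-zero value on homogeneous elements of $D_I$ such that for every $i\in I$ some variable from $Z$ takes its value in $A_i$.

We call $I$ {\it admissible} if an $(I,0)$-polynomial exists, and then denote by $s(I)$ the largest $s$ for which an $(I,s)$-polynomial exists. By (\ref{SW}) such a polynomial vanishes when all the variables of some $Y_j$ take values in $U_I$. In particular $s(I)<h$. If $r(I)=0$, the first property means that $f$ is alternating in $Y_j$, so $s(I)$ is a hook version of the second component of Kemer's index.

\begin{thm}\label{general} There are constants $C_1,C_2>0$ such that for all large $n$
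$$C_1n^td^n\le c_n(R)\le C_2n^td^n.$$
Here $d$ is the maximum of $d(I)$ over the admissible sets $I$, and
\begin{equation}\label{t}
t=\max\Big\{s(I)-\frac{p(I)-|I|}{2}\ :\ I\text{ is admissible},\ d(I)=d\Big\}.
\end{equation}
\end{thm}

\begin{proof} Let $n\ge h$. A non-zero element of $P_n(D)$ has a non-zero value on homogeneous elements of the $A_i$ and $J$. The set $I$ of the components used in this evaluation is non-empty and admissible. Hence
$$\max_I\dim P_n(D_I)\le c_n(R)\le\sum_I\dim P_n(D_I),$$
where $I$ runs over the admissible sets. So we may assume that $I=\{1,\dots,q\}$ is admissible and drop $I$ from the notation. We have to show that $\dim P_n(D)$ is of order $n^{s-g/2}d^n$, where $g=p-q$ and now $d=\dim U$. This is the content of the following two lemmas.

\begin{lemma} There is $C_1>0$ such that $\dim P_n(D)\ge C_1n^{s-g/2}d^n$ for large $n$.
\end{lemma}

\begin{proof} Fix an $(I,s)$-polynomial $f$ and an evaluation as in the second property. Let $z_i\in Z$ be a variable taking its value in $A_i$.

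Among $n$ variables reserve $|Z|+q$ to play the roles of $Z\setminus\{z_1,\dots,z_q\}$ and of new variables $a_i,b_i$, $i=1,\dots,q$. From the others form as many disjoint blocks of size $|\Box|$ as possible. Now make three choices:

\begin{itemize}
\item a set $\mathcal Y$ of $s$ blocks, which serve in their natural order as $Y_1,\dots,Y_s$;
\item a decomposition of the set of the remaining $n'=n-|Z|-q-s|\Box|$ variables into non-empty sets $X_1,\dots,X_q$;
\item for each $i$ a multilinear polynomial $w_i(X_i)$ from a fixed list representing a basis of $P_{|X_i|}(A_i)$.
\end{itemize}
Substitute $a_iw_i(X_i)b_i$ for $z_i$ in $f$. We claim that the resulting elements of $P_n(D)$ are linearly independent.

Take a linear relation between them, and fix $\mathcal Y$ and $(X_i)$. Evaluate the blocks of $\mathcal Y$ and the variables of $Z\setminus\{z_1,\dots,z_q\}$ as in the chosen evaluation of $f$. Give $a_i,b_i$ and the variables of $X_i$ arbitrary homogeneous values in $A_i$. The terms with $\mathcal Y'\neq\mathcal Y$ vanish, since one of their blocks is evaluated in $U$. The terms with the same $\mathcal Y$ and another decomposition vanish, since $A_iA_j=0$ for $i\ne j$.

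In the remaining terms all the signs agree, and the relation takes the form
$$\Psi\big((L_{a_1}R_{b_1}\otimes\dots\otimes L_{a_q}R_{b_q})\,v\big)=0.$$
Here $\Psi:A_1\otimes\dots\otimes A_q\to D$ is the non-zero linear map given by $f$ as a function of $z_1,\dots,z_q$. The vector $v$ is the value of the corresponding linear combination of $w_1\otimes\dots\otimes w_q$, and it is homogeneous in each factor. The maps $x\mapsto axb$ span all linear maps from a homogeneous component of $A_i$ to $A_i$. Hence $v=0$ for all values of the $X_i$, and so the coefficients of these terms are zero. This proves the claim.

Let $p_i$ be the even dimension and $d_i$ the total dimension of $A_i$. By Theorem \ref{asym} there is $c_0>0$ such that
$$\dim P_{j}(A_i)\ge c_0\,n^{-\frac{p_i-1}2}d_i^{\,j},\qquad 1\le j\le n.$$
The number of choices of $\mathcal Y$ is of order $n^s$. We also have $\sum(p_i-1)=g$ and
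$$\sum_{\substack{n_1+\dots+n_q=n'\\ n_i\ge1}}\frac{n'!}{n_1!\cdots n_q!}\,d_1^{n_1}\cdots d_q^{n_q}\sim d^{n'}.$$
The lemma follows.
\end{proof}

\begin{lemma} There is $C_2$ such that $\dim P_n(D)\le C_2n^{s-g/2}d^n$.
\end{lemma}

\begin{proof} The elements of $P_n(D)$ vanish on the tensors with at least $h$ factors from $J$. The part of $V_\lambda(U\oplus J)$ of degree $j$ in $J$ is
\begin{equation}\label{branch}
\bigoplus_{\nu\in H(p,r),\ \nu\subset\lambda,\ |\lambda/\nu|=j}V_\nu(U)\otimes V_{\lambda/\nu}(J),
\end{equation}
where $V_{\lambda/\nu}(J)$ embeds in the sum of $j!$ copies of $J^{\otimes j}$ (see \cite{BR1}). For a partition $\lambda$ let $\lambda^\circ$ be the set of its boxes $(i,j)$ with $i>p$ and $j>r$, and let $\bar\lambda=\lambda\setminus\lambda^\circ\in H(p,r)$. By (\ref{branch}) we have $|\lambda^\circ|<h$ whenever $m_\lambda\ne0$. Adding a box multiplies the dimension of a simple module of the symmetric group by at most $n$, so
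\begin{equation}\label{outside}
f^\lambda\le n^{|\lambda^\circ|}f^{\bar\lambda}.
\end{equation}
The multiplicities $m_\lambda\le\dim D\cdot\dim V_\lambda(D)$ and the number of diagrams that occur are polynomially bounded. So by Proposition \ref{shallow} there is $\varepsilon>0$ such that the diagrams with $\delta(\lambda)\le\varepsilon n$ give an exponentially smaller contribution to $\sum m_\lambda f^\lambda$. From now on $n$ is large, $m_\lambda\ne0$ and $\delta(\lambda)>\varepsilon n$.

First we show that $|\lambda^\circ|\le s$. If $\lambda^\circ$ is not empty, remove from $\lambda$ a corner box of $\lambda^\circ$, the last $r+1$ boxes of each of the first $p$ rows, and the last box of each of the first $r$ columns. Since $\delta(\lambda)\ge h+r+1$, the result is a partition $\mu$, and the three removed pieces have no rows or columns in common. So the skew Schur function $s_{\lambda/\mu}$ is the product of the skew Schur functions of these pieces. By the Littlewood--Richardson rule they contain $s_{(1)}$, $s_{((r+1)^p)}$ and $s_{(r)}$ respectively, and by the Pieri rule their product contains $s_\Box$.

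Repeating this $\sigma=|\lambda^\circ|$ times, we see that the restriction of $S^\lambda$ to a Young subgroup contains $(S^\Box)^{\otimes\sigma}\otimes S^\kappa$ with $\delta(\kappa)\ge h$. Hence there is a polynomial $f(Y_1,\dots,Y_\sigma,Z)$, non-zero on $D$, which is $\Box$-isotypic in each $Y_j$ and $\kappa$-isotypic in $Z$.

Take a non-zero value of $f$ on homogeneous elements of the $A_i$ and $J$. Suppose that the values of $Z$ avoid some $A_i$, and let $U'$ be the sum of the other components. Its dimension $p'|r'$ satisfies $p'<p$ and $r'\le r$. So the $p$-th row of $\kappa$ has at least $h$ boxes outside the hook $H(p',r')$. By (\ref{branch}) for $U'$, the space $V_\kappa(U'\oplus J)$ vanishes in all degrees less than $h$ in $J$. This is a contradiction. Thus $f$ is an $(I,\sigma)$-polynomial and $\sigma\le s$.

Next we bound the multiplicities. The group $G$ of invertible elements of $U_0$ acts on $D$ by inner automorphisms (after adjoining a unit to $D$), preserving $U$ and $J$. The elements of $P_n(D)$ commute with this action. By (\ref{branch}) there is a finite-dimensional $G$-module $Q$, independent of $n$ and $\lambda$, such that
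$$m_\lambda\le\sum_\nu\dim\Hom_G(V_\nu(U),Q),$$
where the sum is over $\nu\subset\bar\lambda$ with $|\lambda/\nu|<h$. Each $\nu$ occurs here for a bounded number of diagrams $\lambda$.

All diagrams between $\nu$ and $\bar\lambda$ have depth at least $\varepsilon n-h$. By (\ref{hook}), adding one box in this range multiplies the dimension by at most $2^dn/(\varepsilon n-h)$, which is bounded. Together with (\ref{outside}) this gives $f^\lambda=O(n^sf^\nu)$. Using (\ref{SW}) we conclude that our diagrams contribute
$$O\Big(n^s\sum_{j<h}\dim\Hom_G(U^{\otimes(n-j)},Q)\Big).$$

It remains to check that $\dim\Hom_G(U^{\otimes n},Q)=O(n^{-g/2}d^n)$. This dimension is at most $\dim Q\cdot\int|\chi|^n$, where $\chi$ is the character of $U$ and the integral is over a maximal compact subgroup of the image of $G$ in $GL(U)$. The kernel of the action of $G$ on $U$ consists of the scalars of the $A_i$, so this compact group has dimension $p-q=g$. It acts on $U$ faithfully and fixes the unit of $U$. Hence $|\chi|$ attains its maximum $d$ only at the identity, and this maximum is non-degenerate. By Laplace's method the integral is $O(n^{-g/2}d^n)$.
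\end{proof}

This completes the proof of Theorem \ref{general}.
\end{proof}

\begin{remark} If $D$ is purely even and basic in the sense of Kemer, and $h$ is the nilpotency index of $J$, then Kemer's lemma gives $s(I)=h-1$ for $I=\{1,\dots,q\}$. In this case (\ref{t}) becomes the formula $t=\frac{q-d}{2}+h-1$ of \cite{AJK}. In the super case it is essential to use ordinary and not graded polynomials in the definition of $s(I)$. For example, let $D=\C\oplus\C\xi$ with $\xi$ odd and $\xi^2=0$. The graded identities detect the radical, but $E(D)$ is commutative and $t=0$.
\end{remark}

\section{Concluding remarks}

We have seen that, away from the boundary of the fat hook, the multilinear polynomials on a verbally prime algebra are constrained only by its automorphisms. The extra factor $\frac12$ for $M_{k,k}(E)$ and $M_k(E)$ is accounted for by the automorphism changing the sign of the trace.

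Several questions are left open. The bound $M$ in Theorem \ref{mult} is certainly not the best possible, and we say nothing about the multiplicities of the diagrams of small depth. For an arbitrary PI algebra we have found the power of $n$ but not the constant in front of it.

It would also be interesting to treat algebras with involution in the same way. The group $G$ should then be replaced by the even part of an orthosymplectic or periplectic supergroup, and one may expect the Euler supercharacters of \cite{SV} to enter the analogue of formula (\ref{mCT}).

\end{document}
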